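# Surface bundles of signature four for all but three pairs of genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a symplectic $\Sigma_g$-bundle over $\Sigma_h$ of signature $4$ whenever $g\ge3$, $h\ge2$ and $(g-1)(h-1)\ge5$. This settles fifteen of the eighteen cases left open by Baykur and Korkmaz. We also construct symplectic surface bundles over surfaces with $c_1^2/c_2>17/6-\varepsilon$ for every $\varepsilon>0$. The largest value previously known was $8/3$.

## 1. Introduction

For which $(g,h)$ is there an oriented $\Sigma_g$-bundle $X\to\Sigma_h$ with signature $\sigma(X)>0$? Meyer [Me] showed that $\sigma(X)$ is divisible by $4$, and that it vanishes if $g\le2$ or $h\le1$.

The first examples are due to Kodaira, Atiyah and Hirzebruch [Kod, A, H1]. Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz [EKKOS] realized all $g\ge3$, $h\ge9$. Bryan and Donagi [BD] realized $(25,2)$, and further cases are due to Lee [Lee] and Monden [Mo].

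To my knowledge, the best result to date is that of Baykur and Korkmaz [BK, Theorem 1], shown in the table below. Hamenstädt's inequality $3|\sigma(X)|\le|\chi(X)|$ [Ha] excludes $(3,2)$, so their theorem leaves eighteen pairs open.

**Theorem A.** *Let $g\ge3$ and $h\ge2$ satisfy $(g-1)(h-1)\ge5$. Then there is a symplectic $\Sigma_g$-bundle over $\Sigma_h$ with signature $4$. If $g\ge4$, it can be chosen to have a section of self-intersection zero.*

| base genus | fiber genera in [BK] | Theorem A |
|---|---|---|
| $h=2$ | $g\ge15$ | $g\ge6$ |
| $h=3$ | $g\ge9$ | $g\ge4$ |
| $h=4$ | $g\ge4$ | $g\ge3$ |
| $h\ge5$ | $g\ge3$ | $g\ge3$ |

This answers the question for every $h\ge4$ and for every $g\ge6$. In particular, the generator of $H_2(\operatorname{Mod}(\Sigma_g);\mathbb Z)/\text{torsion}$ has minimal genus $2$ for all $g\ge6$.

We do not decide the three remaining pairs $(4,2)$, $(5,2)$ and $(3,3)$. A bundle of signature $4$ would have $\sigma/\chi=1/3$ in the first case and $\sigma/\chi=1/4$ in the other two.

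The largest ratio previously known in any genus is $\sigma/\chi=2/9$, that is, $c_1^2/c_2=2+3\sigma/\chi=8/3$. It is due to Catanese and Rollenske [CR]; see [Lin] for the current state of the holomorphic problem. Baykur and Korkmaz ask whether $c_1^2/c_2\le8/3$ for all surface bundles over surfaces [BK, Remark 15]. The answer is no.

**Theorem B.** *For every $\varepsilon>0$ there is a symplectic surface bundle $X$ over a surface with $\chi(X)>0$ and $\sigma(X)/\chi(X)>5/18-\varepsilon$.*

Since $5/18>1/4$, no universal inequality $\sigma\le c\chi$ can exclude $(5,2)$ or $(3,3)$. We do not claim that any of our bundles is holomorphic.

**Method and credit.** As in [EKKOS, BK], we glue bundles over surfaces with boundary.

Section 3 treats $h=2,3$. It starts from a double cover of $T^4$ branched along linear tori. Up to fiberwise translation and covering, the nonconstant tori come from Hirzebruch's arrangement [H2]. A two-point relative of the resulting braid relation appears in [BSS]. The new step is to attach handles to the fibers so that every boundary monodromy becomes conjugate to its inverse. The boundary circles of the base can then be glued to each other at no cost in Euler characteristic.

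Section 4 treats $(3,4)$. It combines the quaternion origami of Forni and Herrlich–Schmithüsen [F, HS] with a lantern computation of the kind used in [BKM, BK]. Section 5 proves Theorem B.

**Conventions.** We write $\Sigma_g^b$ for the surface of genus $g$ with $b$ boundary circles, $t_c$ for a right-handed Dehn twist, and $[a,b]=aba^{-1}b^{-1}$. A relation $\prod_{i=1}^h[\alpha_i,\beta_i]\,\gamma_1\cdots\gamma_n=1$ in a mapping class group defines a bundle over $\Sigma_h^n$ with *boundary monodromies* $\gamma_i$. Two boundary components can be glued when one monodromy is conjugate to the inverse of the other.

All our closed bundles are symplectic by Thurston's construction [T]. Reversing the orientation of the base changes the sign of $\sigma$, so for Theorem A it suffices to obtain $\sigma=\pm4$.

## 2. Computing signatures

Let $S$ be a compact connected oriented surface with $\chi(S)<0$. Let $V$ be a real symplectic vector space and $\rho\colon\pi_1S\to\operatorname{Sp}(V)$ a homomorphism. Burger, Iozzi and Wienhard [BIW] define the *Toledo invariant* $T(\rho)\in\mathbb R$ by pulling back the bounded Kähler class to $H^2_b(S)\cong H^2_b(S,\partial S)$ and evaluating on $[S,\partial S]$.

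For a bundle $X\to S$ with closed fiber $F$, write $T(X)$ for the Toledo invariant of the action on $H_1(F;\mathbb R)$. Over a closed base, the signature is $\pm4$ times the first Chern number of this flat symplectic bundle [A, Me]. We normalize the Kähler class to be this class $\pm4c_1$. We use the following standard properties; see [BIW, §§1 and 3].

* **(T1)** If $S$ is closed, then $T(X)=\sigma(X)$.
* **(T2)** If $S$ is cut along disjoint simple closed curves into pieces of negative Euler characteristic, then $T$ is the sum of the invariants of the pieces.
* **(T3)** $T(\rho)$ is continuous in $\rho$, invariant under conjugation, and additive under orthogonal direct sums. It changes sign with the symplectic form. It vanishes if the image of $\rho$ lies in an abelian or a compact subgroup.
* **(T4)** If $\dim V=2$ and $\rho$ lifts the holonomy of a complete hyperbolic structure on the interior of $S$, then $|T(\rho)|=2|\chi(S)|$.

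**Lemma 2.1.** *Suppose that $\rho$ preserves an isotropic subspace $W$, and let $\rho_0$ be the induced representation on $W^\perp/W$. Then $T(\rho)=T(\rho_0)$.*

*In particular, if the monodromy of a bundle preserves a multicurve, then cutting the fibers along it and capping off with disks does not change $T$.*

*Proof.* Write $V=W\oplus V_0\oplus W'$, with $W'$ isotropic and dual to $W$, and $V_0=(W\oplus W')^\perp$. Conjugate $\rho$ by $\operatorname{diag}(t,1,t^{-1})$ and let $t\to0$. The limit is $\rho_0\oplus\rho_1$, where $\rho_1$ is block diagonal on $W\oplus W'$. The anti-symplectic map $\operatorname{diag}(1,-1)$ commutes with $\rho_1$, so $T(\rho_1)=-T(\rho_1)=0$. Now apply (T3).

For the last statement, let $W$ be the span of the components of the multicurve. The first homology of the capped fiber is $W^\perp/W$. ∎

## 3. Base genus two and three

**Proposition 3.1.** *Let $(k,n)=(1,4)$ or $(2,2)$, and put $h=1+n/2$. There is a $\Sigma_{2k+2}$-bundle $X\to\Sigma_h$ with $\sigma(X)=\pm4$ that contains a product subbundle $\Sigma_h\times D^2$.*

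These are the pairs $(g,h)=(4,3)$ and $(6,2)$. We treat them together.

### 3.1. A local model

Let $A=[-1,1]\times\mathbb R/2\pi\mathbb Z$, with two marked points $(0,\pm\pi/6)$. Choose a smooth even function $\nu$ on $[-1,1]$ that equals $1$ near $0$ and $0$ near $\pm1$. Define
$$\varphi(u,\vartheta)=(u,\vartheta+2\pi\nu(u)),\qquad \mu(u,\vartheta)=(-u,-\vartheta).$$
Both maps preserve the orientation and the set of marked points. The map $\mu$ exchanges the boundary circles, and $\mu\varphi\mu^{-1}=\varphi^{-1}$.

Let $N\to A$ be the unique double cover that is branched at the marked points and nontrivial over both boundary circles. Let $\theta$ be the lift of $\varphi$ that is the identity near one boundary circle. Then $\theta$ is the deck involution near $u=0$, and it is again the identity near the other boundary circle. The map $\mu$ also lifts, and any lift $\tilde\mu$ satisfies
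$$\tilde\mu\,\theta\,\tilde\mu^{-1}=\theta^{-1}. \tag{1}$$
Indeed, both sides are lifts of $\varphi^{-1}$ that fix $\partial N$ pointwise.

### 3.2. A branch locus in the four-torus

Put $B=\mathbb R^2/\Lambda$ and $E=\mathbb R^2/\Lambda'$, where
$$(\Lambda,\Lambda')=\begin{cases}(2\mathbb Z\times2\mathbb Z,\ \mathbb Z\times\mathbb Z)&\text{if }k=1,\\ (\mathbb Z\times2\mathbb Z,\ 2\mathbb Z\times\mathbb Z)&\text{if }k=2.\end{cases}$$
Thus $[\mathbb Z^2:\Lambda]=n$ and $[\mathbb Z^2:\Lambda']=k$. We regard $B\times E$ as a bundle over $B$. For $v=(s,t)$ set
$$\ell_1(v)=(0,-t),\qquad \ell_2(v)=(s,0),\qquad \ell_3(v)=(s-t,s-t),$$
and let
$$D_m=\{(v,z)\in B\times E:\ z\equiv\ell_m(v)\bmod\mathbb Z^2\}.$$
Each $D_m$ is an unbranched $k$-sheeted cover of $B$. The surface $D_1$ is the disjoint union of the sections $q_j(v)=(j,-t)$, $0\le j<k$.

Let $J(s,t)=(s-t,s)$. Then $J\in\operatorname{SL}_2(\mathbb Z)$, and $J$ is the rotation by $\pi/3$ for the Euclidean metric $s^2-st+t^2$. We use this metric on both $B$ and $E$. We have
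$$\ell_2-\ell_1=\mathrm{Id},\qquad \ell_3-\ell_1=J,\qquad \ell_3-\ell_2=J^2. \tag{2}$$
Hence distinct $D_m$ meet only at the points of $(\mathbb Z^2/\Lambda)\times(\mathbb Z^2/\Lambda')$.

The projection of each $D_m$ to $E$ is a finite union of circles. Choose a closed disk $U\subset E$ that misses all of them, and distinct points $c_0,\dots,c_{k-1}$ in its interior. Put
$$D=D_1\cup D_2\cup D_3\cup\bigcup_j\,(B\times\{c_j\}).$$

**Lemma 3.2.** *There is a class $w\in H^1((B\times E)\setminus D;\mathbb Z/2)$ that is nonzero on every meridian of $D$, and whose restriction over $B\times U$ is pulled back from $U\setminus\{c_0,\dots,c_{k-1}\}$.*

*Proof.* We first show that $[D]=0$ in $H_2(B\times E;\mathbb Z/2)$.

If $k=1$, then $\ell_m(\Lambda)\subset2\Lambda'$. So each of the four tori in $D$ is homologous mod $2$ to $B\times\{\mathrm{pt}\}$, and their sum is zero.

If $k=2$, the two components of $D_1$ are parallel, and so are the two tori $B\times\{c_j\}$. These cancel mod $2$. Use the basis
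$$e_1=(1,0;0,0),\quad e_2=(0,2;0,0),\quad f_1=(0,0;2,0),\quad f_2=(0,0;0,1)$$
of $\Lambda\oplus\Lambda'$. The surfaces $D_2$ and $D_3$ are connected linear tori, with lattices $\{(v,\ell_m(v)):v\in2\mathbb Z^2\}$. Therefore
$$[D_2]=(2e_1+f_1)\wedge e_2,\qquad [D_3]=(2e_1+f_1+2f_2)\wedge(e_2-f_1-2f_2).$$
Both reduce to $f_1\wedge e_2$ mod $2$, so again $[D]=0$.

Intersection with a mod $2$ chain bounded by $D$ now gives a class that is nonzero on all meridians. By the Künneth formula, adding a class pulled back from $B$ achieves the second condition. ∎

Choose disjoint round disks $R_j\subset E\setminus U$ centered at the points $(j,0)$, $0\le j<k$. Choose much smaller round disks $\Delta_1,\dots,\Delta_n\subset B$ centered at the points of $\mathbb Z^2/\Lambda$. Put
$$S=B\setminus\bigcup_i\operatorname{int}\Delta_i\cong\Sigma_1^n.$$
Over $S$, the set $D$ is a smooth surface meeting each fiber transversely in $4k$ points. So $w$ defines a branched double cover $\mathcal A\to S\times E$, and $\mathcal A$ is a bundle over $S$ of fiber genus $2k+1$. It contains a product subbundle $S\times\tilde U$. Here $\tilde U$ is a disk if $k=1$ and an annulus if $k=2$.

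### 3.3. The boundary monodromy

From each fiber of $S\times E$ remove open round disks of a very small fixed radius, centered at the points $q_j(v)$. Identify their boundary circles $\beta_j(v)$ with a fixed circle by translation. Let $\mathcal A_0\subset\mathcal A$ be the preimage of what remains. Let $\tilde\beta_j\to S$ be the circle bundle lying over the circles $\beta_j(v)$.

For $v\in\partial\Delta_i$, what remains of $R_j$ is an annulus containing two branch points. Its boundary circles enclose three branch points and one branch point respectively, so $w$ is nonzero on both. Its preimage is therefore a copy $N_j$ of $N$.

**Lemma 3.3.** *The circle bundles $\tilde\beta_j$ have trivializations, compatible with rotations, for which the following holds. The monodromy of $\mathcal A_0$ around each $\partial\Delta_i$, relative to the boundary of the fiber, is $\theta$ on each $N_j$ and the identity elsewhere.*

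*Proof.* The class $w$ is defined over the whole disk $\Delta_i$, and the branch locus in $\Delta_i\times(E\setminus\bigcup_j\operatorname{int}R_j)$ is constant. So the cover is a product there, and the monodromy is the identity outside the $N_j$.

Measure $v$ from the center of $\Delta_i$. Inside $R_j$, move $q_j(v)$ to the center by a translation, cut off near $\partial R_j$. By (2), the other two branch points are then at $v$ and $Jv$. As $v$ runs once around $\partial\Delta_i$, these two points rotate rigidly through $2\pi$, while $\partial R_j$ and $\beta_j$ stay fixed. In polar coordinates the monodromy of the annulus is thus $\varphi$. The monodromy of $N_j$ is the lift of $\varphi$ that is the identity over $\partial R_j$, which is $\theta$.

The bundle $\tilde\beta_j$ is a double cover of $S\times S^1$. It is therefore a flat circle bundle, with holonomy in the group generated by the rotation by $\pi$. Since $\theta$ fixes both boundary circles of $N$ pointwise, the holonomy around each $\partial\Delta_i$ is trivial. So the flat bundle extends over $B$.

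Its holonomy $\pi_1B=\mathbb Z^2\to SO(2)$ lifts to $\mathbb R$, so the extension is trivial as a principal $SO(2)$-bundle. Choose a trivialization that is flat over each $\Delta_i$. It has the required property. ∎

### 3.4. The bundle $X$

If $k=1$, put $\mathcal A'=\mathcal A$. If $k=2$, obtain $\mathcal A'$ from $\mathcal A$ by replacing the constant annulus $\tilde U$ by two constant disks.

Over a point of $\partial S$, the preimage of $E\setminus(U\cup\bigcup_jR_j)$ is connected, because $w(\partial R_j)\neq0$. In particular, the fiber of $\mathcal A'$ is connected. Its genus is $k+2$ in both cases.

Choose $k+1$ disjoint constant disks in the product part of $\mathcal A'$. Remove the interiors of the first $k$ of them, and also the $k$ disks bounded by the $\tilde\beta_j$. Using the trivializations of Lemma 3.3, glue the boundary of the $j$-th constant disk to $\tilde\beta_j$. This attaches $k$ handles to each fiber. We obtain a bundle $X^\circ\to S$ of fiber genus $2k+2$, which still contains one constant disk.

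Around each boundary circle of $S$, the monodromy of $X^\circ$ is $\theta$ on $k$ disjoint copies of $N$ and the identity on their complement. This complement is connected.

Group the $n$ boundary circles of $S$ into pairs, and consider fibers over the two circles of a pair. By the classification of surfaces, the maps $\tilde\mu$ between corresponding copies of $N$ extend to an orientation-preserving diffeomorphism between these fibers. We may take it to be the identity on the constant disk. By (1), it conjugates one boundary monodromy to the inverse of the other.

Gluing by these maps gives a closed bundle $X$ over the surface of genus $h=1+n/2$, containing $\Sigma_h\times D^2$. By (T1), (T2) and Lemma 2.1,
$$\sigma(X)=T(X^\circ)=T(\mathcal A')=T(\mathcal A). \tag{3}$$

### 3.5. The signature

To compute $T(\mathcal A)$, we close up $\mathcal A$ in a second way, which respects the deck involution.

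From $\mathcal A_0$ remove the preimages of small constant disks around the $c_j$. Glue the $j$-th new boundary circle to $\tilde\beta_j$ by a fixed orientation-reversing isometry. The deck involution rotates both circles by $\pi$, so it acts on the resulting bundle $\hat X^\circ\to S$.

The quotient $Y^\circ$ is obtained from $S\times E$ by attaching $k$ handles to each fiber. The branch locus is $Z^\circ=(D_2\cup D_3)|_S$. By Lemma 2.1,
$$T(\hat X^\circ)=T(\mathcal A),\qquad T(Y^\circ)=T(S\times E)=0. \tag{4}$$

A fiber of $Y^\circ$ over $\partial S$ is the union of $k$ copies of $A$ and a torus $E_0$ with $2k$ holes. The boundary monodromy is $\varphi$ on the annuli and the identity on $E_0$. For each pair of boundary circles, choose an orientation-preserving diffeomorphism $f$ between the two fibers that equals $\mu$ on each annulus.

*We claim that $f$ can be chosen to lift to the double covers.* Let $w_1,w_2$ be the classes defining the two covers, on the fibers minus the branch points. The classes $w_1$ and $f^*w_2$ agree on the punctured annuli. So their difference comes from
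$$H^1(E_0,\partial E_0;\mathbb Z/2)\cong H_1(E_0;\mathbb Z/2).$$
Represent it by disjoint simple closed curves in $E_0$, consisting of some boundary-parallel curves and at most one nonseparating curve.

The class $w_1$ is nonzero on every boundary circle of $E_0$. If it vanishes on the nonseparating curve, slide that curve across a hole and add the corresponding boundary-parallel curve. We may thus assume $w_1(\gamma)=1$ for each chosen curve $\gamma$. Since
$$t_\gamma^*w_1=w_1+w_1(\gamma)\operatorname{PD}[\gamma],$$
the product $\tau$ of the twists about these curves satisfies $\tau^*w_1=f^*w_2$. Then $f\tau^{-1}$ lifts, and it still equals $\mu$ on the annuli. This proves the claim.

By (1), the lift conjugates one boundary monodromy of $\hat X^\circ$ to the inverse of the other. Gluing gives closed bundles $\hat X$ and $Y$, and a double cover $\hat X\to Y$ branched along a closed surface $Z$. By (4), (T1) and (T2), we have $\sigma(Y)=0$ and $\sigma(\hat X)=T(\mathcal A)$. Hirzebruch's formula for branched double covers [H1] gives
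$$T(\mathcal A)=\sigma(\hat X)=2\sigma(Y)-\tfrac12\,Z\cdot Z=-\tfrac12\,Z\cdot Z. \tag{5}$$

The normal bundle of $Z$ is the vertical tangent bundle. Over $Z^\circ$ it has the constant framing coming from the flat torus $E$. Over $\partial Z^\circ$ it also has the framing of the mapping torus, because $\varphi$ is the identity near the marked points. The gluing maps respect this second framing. Hence $Z\cdot Z$ is the sum, over the components of $\partial Z^\circ$, of the winding numbers of the second framing relative to the first.

By the proof of Lemma 3.3, the second framing makes one full counterclockwise turn as $v$ runs counterclockwise around $\partial\Delta_i$. So the winding numbers are all equal, with absolute value $1$. There are $2kn=8$ components, so $Z\cdot Z=\pm8$.

Equations (3) and (5) now give $|\sigma(X)|=4$. This proves Proposition 3.1. ∎

## 4. Fiber genus three over base genus four

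**Proposition 4.1.** *There is a $\Sigma_3$-bundle over $\Sigma_4$ with signature $\pm4$.*

Call five disjoint curves $(e;x,x';y,y')$ in $\Sigma_3$ a *standard configuration* if they cut $\Sigma_3$ into the following three pieces:

* a pair of pants bounded by $e,x,x'$;
* a pair of pants bounded by $e,y,y'$;
* a four-holed sphere bounded by $x,x',y,y'$.

Any two standard configurations are related by an orientation-preserving diffeomorphism that respects the labels. Hence
$$\zeta=t_e^2\,t_xt_{x'}^{-1}\,t_yt_{y'}^{-1}$$
is well defined up to conjugacy. We construct three bundles and glue them.

### 4.1. The lantern piece

**Lemma 4.2.** *There is a $\Sigma_3$-bundle over $\Sigma_2^1$ with boundary monodromy $\zeta^3$ and $T=0$.*

*Proof.* Write $\Sigma_3$ as the union of two four-holed spheres with common boundary $a_0,a_1,a_2,a_3$. By the lantern relation, there are curves $u_1,u_2,u_3$ in the first and $v_1,v_2,v_3$ in the second such that
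$$t_{u_1}t_{u_2}t_{u_3}=t_{a_0}t_{a_1}t_{a_2}t_{a_3}=t_{v_1}t_{v_2}t_{v_3}=t_{v_2}t_{v_3}t_{v_1}.$$
We can arrange that each of $u_m,v_m$ bounds a pair of pants with $a_0$ and $a_m$. This is because orientation-preserving diffeomorphisms realize all permutations of the boundary circles of a four-holed sphere.

Read the index $m\in\{1,2,3\}$ cyclically, and put
$$W_m=t_{u_m}t_{a_m}^{-1}\,t_{v_{m+1}}t_{a_{m+1}}^{-1}.$$
The lantern relations give $W_1W_2W_3=t_{a_0}^2$. Each $(a_0;a_m,u_m;a_{m+1},v_{m+1})$ is a standard configuration. So we may take
$$\zeta=t_{a_0}^2W_1^{-1}=W_2W_3.$$

Choose $\psi$ carrying $(a_0;a_2,u_2;a_3,v_3)$ to $(a_0;u_3,a_3;v_1,a_1)$. Then $\psi W_2^{-1}\psi^{-1}=W_3$, so $\zeta=[W_2,\psi]$. The relation $[\psi,W_2]\,\zeta=1$ defines a bundle over $\Sigma_1^1$ with boundary monodromy $\zeta$.

The curves of each of these configurations span the same Lagrangian $L=\langle a_0,\dots,a_3\rangle\subset H_1(\Sigma_3;\mathbb R)$. Hence $\psi$ and $W_2$ preserve $L$.

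Finally we use Culler's observation [C] that the cube of a commutator is a product of two commutators. Send the generators of $\pi_1\Sigma_1^1$ to distinct transpositions of three letters. Their commutator is a $3$-cycle, so this defines a three-sheeted cover $\Sigma_2^1\to\Sigma_1^1$. The pulled-back bundle has boundary monodromy $\zeta^3$. Its monodromy preserves $L$, so $T=0$ by Lemma 2.1. ∎

### 4.2. The quaternion piece

Let $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ be the quaternion group. Take eight unit squares indexed by $Q$. Glue the right side of square $q$ to the left side of $q\mathbf i$, and the top of $q$ to the bottom of $q\mathbf j$. The resulting surface $M$ has four vertices and genus $3$. It is a regular cover of $\mathbb R^2/\mathbb Z^2$ branched over $0$, with $Q$ acting by left multiplication.

Any two generating pairs of $Q$ differ by an automorphism of $Q$. So the kernel of the defining map $F_2\to Q$ is characteristic, and every element of $\operatorname{SL}_2(\mathbb Z)$ lifts to $M$. The group $G$ of all lifts fits in an exact sequence
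$$1\to Q\to G\to\operatorname{SL}_2(\mathbb Z)\to1 .$$
It acts by conjugation on $Q/\{\pm1\}=(\mathbb Z/2)^2$ through reduction mod $2$, where $\mathbf i=(1,0)$ and $\mathbf j=(0,1)$.

The surface $M$ is the union of two horizontal cylinders $\mathbb R/4\mathbb Z\times[0,1]$, whose points we write as $(\xi,\eta)_1$ and $(\xi,\eta)_2$. The square $[m,m+1]\times[0,1]$ has label $\mathbf i^m$ in the first cylinder and $\mathbf j\mathbf i^m$ in the second. For $m\in\mathbb Z$ and $0\le u\le1$, the gluings are
$$(m+u,1)_1\sim(-m+u,0)_2,\qquad (m+u,1)_2\sim(2-m+u,0)_1 .$$
The deck transformations $\mathbf i,\mathbf j$, and a lift $s$ of the shear $H=\begin{pmatrix}1&1\\0&1\end{pmatrix}$, are given by
$$\begin{aligned}
\mathbf i(\xi,\eta)_1&=(\xi+1,\eta)_1, & \mathbf i(\xi,\eta)_2&=(\xi-1,\eta)_2,\\
\mathbf j(\xi,\eta)_1&=(\xi,\eta)_2, & \mathbf j(\xi,\eta)_2&=(\xi+2,\eta)_1,\\
s(\xi,\eta)_1&=(\xi+\eta,\eta)_1, & s(\xi,\eta)_2&=(\xi+\eta-1,\eta)_2.
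\end{aligned}$$
Let $e,e'$ be the core curves of the cylinders. These formulas give
$$s\mathbf is^{-1}=\mathbf i,\qquad s\mathbf js^{-1}=\mathbf k,\qquad s\mathbf ks^{-1}=-\mathbf j,\qquad s^4=t_et_{e'}, \tag{6}$$
where we orient $M$ so that the twists are right-handed.

The curves $e,e'$ cut $M$ into two connected pieces $M_1,M_2$. These are exchanged by $\mathbf j$, so each is a two-holed torus. The map $s$ preserves each of $e,e',M_1,M_2$. Put $P=\mathbf j\,s^6$. By (6) we have $s^6\mathbf js^{-6}=-\mathbf j$, and therefore
$$P^2=s^{12}=t_e^3t_{e'}^3,\qquad P(e)=e',\qquad P(e')=e,\qquad P(M_1)=M_2. \tag{7}$$

**Lemma 4.3.** *There is an $M$-bundle over $\Sigma_1^2$ with $T=\pm4$ whose two boundary monodromies are both conjugate to $P^{-1}$.*

*Proof.* Let $\Omega=\{\pm\mathbf j,\pm\mathbf k\}$. By (6), conjugation by $s$ permutes $\Omega$ cyclically. So for every $p\in\Omega$, both $ps^6$ and $s^6p$ are conjugate to $P$.

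Consider the matrices
$$a=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad b=\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\qquad [a,b]=-H^6 .$$
They are standard generators of the commutator subgroup of $\operatorname{PSL}_2(\mathbb Z)$, which uniformizes a once-punctured torus. We have
$$[a^2,b]=a[a,b]a^{-1}\,[a,b]=(aH^6a^{-1})\,H^6 .$$
Choose lifts $\alpha,\beta\in G$ of $a,b$. Then
$$[\alpha^2,\beta]=(\alpha s^6\alpha^{-1})\,q\,s^6\qquad\text{for some }q\in Q.$$

Reducing $a$ mod $2$ shows that $\alpha\Omega\alpha^{-1}=\{\pm\mathbf k,\pm\mathbf i\}$. Hence $(\alpha\Omega\alpha^{-1})\,\Omega=Q$, and we can write $q=(\alpha p\alpha^{-1})p'$ with $p,p'\in\Omega$. This gives
$$[\alpha^2,\beta]=P_1P_2,\qquad P_1=\alpha(s^6p)\alpha^{-1},\qquad P_2=p's^6 ,$$
with $P_1$ and $P_2$ conjugate to $P$. The relation $[\alpha^2,\beta]P_2^{-1}P_1^{-1}=1$ defines the bundle.

It remains to compute $T$. The element $-1\in Q$ is central in $G$. Its eigenspaces give a $G$-invariant orthogonal splitting $H_1(M;\mathbb R)=V_+\oplus V_-$.

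The quotient $M/\{\pm1\}$ is an unbranched cover of $\mathbb R^2/\mathbb Z^2$. So $V_+$ is the standard two-dimensional representation of $\operatorname{SL}_2(\mathbb Z)$. Up to sign, the elements $\alpha^2,\beta,P_1,P_2$ act on it as
$$a^2,\qquad b,\qquad a[a,b]a^{-1},\qquad [a,b].$$
This is the holonomy of a twice-punctured torus that doubly covers the once-punctured torus above. By (T4), $V_+$ contributes $\pm4$.

The space $V_-$ has dimension $4$, and $-1\in Q$ acts on it as $-\mathrm{Id}$. It is thus a one-dimensional module over the quaternions. The centralizer of $Q$ in $\operatorname{Sp}(V_-)$ consists of multiplications by quaternions of norm one, so it is compact. It has finite index in the normalizer of $Q$, which is therefore compact too. This normalizer contains the image of $G$. By (T3), $V_-$ contributes $0$. ∎

### 4.3. Joining the pieces

**Lemma 4.4.** *There is an $M$-bundle over a pair of pants with $T=0$ whose boundary monodromies are conjugate to $P$, $P$ and $\zeta^{-3}$.*

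*Proof.* Choose disjoint nonseparating curves $x,x'\subset M_1$ that cut $M_1$ into two pairs of pants, one adjacent to $e$ and the other to $e'$. Put $y=P(x')$ and $y'=P(x)$. Then $(e;x,x';y,y')$ is a standard configuration.

Let $f=(t_{e'}t_{x'}t_x^{-1})^3$. By (7),
$$\begin{aligned}
P\cdot fPf^{-1}&=(PfP^{-1})\,P^2\,f^{-1}\\
&=(t_et_yt_{y'}^{-1})^3\;t_e^3t_{e'}^3\;(t_{e'}^{-1}t_xt_{x'}^{-1})^3=\zeta^3 .
\end{aligned}$$
This relation defines the bundle.

Both $P$ and $f$ preserve $e\cup e'$. After cutting along $e\cup e'$ and capping off, $x$ and $x'$ become isotopic, so $f$ acts trivially on homology. The induced representation therefore has cyclic image. Lemma 2.1 and (T3) give $T=0$. ∎

*Proof of Proposition 4.1.* Glue the bundle of Lemma 4.3 to the first two boundary components of the bundle of Lemma 4.4. Glue the bundle of Lemma 4.2 to the third. The base is closed and connected, with Euler characteristic $-2-1-3=-6$, so it has genus $4$. By (T1) and (T2), the signature is $\pm4+0+0$. ∎

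*Proof of Theorem A.* Propositions 3.1 and 4.1 give the pairs $(6,2)$, $(4,3)$ and $(3,4)$. Orient the bases so that $\sigma=4$.

In the first two cases, replace $\Sigma_h\times D^2$ by $\Sigma_h\times\Sigma_m^1$, for any $m\ge0$. This raises the fiber genus by $m$. It adds a trivial summand to the homological monodromy, so the signature is unchanged. A constant point of $\Sigma_m^1$ gives a section of self-intersection zero.

Finally, pulling back along a degree-one map $\Sigma_{h'}\to\Sigma_h$, for $h'\ge h$, preserves the signature and the self-intersection of a section. We obtain all pairs with $g\ge6$, $h\ge2$, all pairs with $g\ge4$, $h\ge3$, and all pairs with $g=3$, $h\ge4$. These are exactly the pairs in the theorem. ∎

## 5. Proof of Theorem B

We start from a holomorphic family with $\sigma/\chi$ close to $5/18$ away from its singular fibers. We then replace the singular fibers by bundles that are small in comparison.

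**The fiber.** Let $O$ be the sphere with four cone points of order $3$. Its orbifold Euler characteristic is $-2/3$. Its orbifold fundamental group $\Gamma$ is a cocompact Fuchsian group, hence finitely generated and residually finite. Let $\gamma\in\Gamma$ be the class of a simple closed curve separating two cone points from the other two. It has infinite order.

We can therefore choose a torsion-free characteristic subgroup $K\subset\Gamma$, of finite index $d$, such that the order $r$ of $\gamma$ in $\Gamma/K$ is as large as we like. Assume $r\ge21$. Let $F\to O$ be the corresponding cover, so that $\chi(F)=-2d/3$.

Any curve separating the cone points into two pairs is equivalent to $\gamma$ under a homeomorphism of $O$. Since $K$ is characteristic, every such curve has $d/r$ preimages in $F$, each covering it $r$ times.

**Lemma 5.1.** *Let $\tau$ be the product of the Dehn twists about these $d/r$ preimages. Then $\tau$ is a product of $c$ commutators in $\operatorname{Mod}(F)$, where $c$ is an absolute constant.*

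*Proof.* Cut $F$ along the preimages, and consider a component, of genus $p$ with $b$ boundary circles. It covers a disk with two cone points of order $3$, with degree $rb$. So $2p-2+b=rb/3$, and $r\ge21$ gives $p\ge3b$. Hence $F$ contains pairwise disjoint copies of $\Sigma_3^2$, one for each preimage curve, each having that curve as one boundary circle.

The group $\operatorname{Mod}(\Sigma_3^2)$ is perfect (see [Kor]). So a boundary twist in it is a product of some fixed number $c$ of commutators. A product of commutators supported in disjoint subsurfaces is a single commutator. Thus $\tau$ is a product of $c$ commutators. ∎

**The holomorphic family.** Consider the universal family of four-punctured spheres
$$M_{0,5}\to M_{0,4}=\mathbb P^1\setminus\{0,1,\infty\}.$$
Since $\pi_1M_{0,4}$ is free, $\pi_1M_{0,5}=\Pi\rtimes\pi_1M_{0,4}$, where $\Pi$ is the fundamental group of the fiber. The preimage $K'\subset\Pi$ of $K$ is invariant under the monodromy. The subgroup $K'\rtimes\pi_1M_{0,4}$ defines a cover of $M_{0,5}$ of degree $d$. Filling in the punctures gives a holomorphic family over $M_{0,4}$ with fiber $F$.

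Its monodromy $\phi$ around a puncture of $M_{0,4}$ lifts the Dehn twist about a curve as above. So $\phi^r$ is the product of the corresponding $\tau$ and a deck transformation. Deck transformations commute with $\tau$, so $\phi^{rd}=\tau^d$.

Put $m=rd$. Let $C\to\mathbb P^1$ be the Fermat cover of degree $m^2$. It is branched only over $0,1,\infty$, where it has $3m$ points in total, each of ramification index $m$. The pulled-back family has monodromy of the form $\tau^d$ around each of these points. Its relatively minimal model $X\to C$ is therefore semistable, and the number of nodes in its fibers is
$$\delta=3m\cdot\frac dr\cdot d=\frac{3dm^2}{r^2}.$$

We next compute $K_{X/C}^2$. The surface $\overline M_{0,5}$ is $\mathbb P^1\times\mathbb P^1$ blown up at three points. Its four disjoint sections $s_i$ and its relative dualizing class $\omega$ satisfy
$$\omega^2=-3,\qquad \omega\cdot s_i=1,\qquad s_i^2=-1.$$
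After a finite base change, the stable model of $X$ is an admissible cover of degree $d$ of the pullback of $\overline M_{0,5}$ [HM, §4]. All ramification indices over the sections equal $3$. So its relative dualizing class is the pullback of $\omega+\frac23\sum s_i$. A base change multiplies the squares of both classes by its degree, and hence
$$K_{X/C}^2=dm^2\Big(\omega+\tfrac23\sum_i s_i\Big)^2=dm^2\Big(-3+\tfrac{16}3-\tfrac{16}9\Big)=\tfrac59\,dm^2 .$$
Now $3\sigma(X)=K_X^2-2\chi(X)=K_{X/C}^2-2\delta$. Therefore
$$\sigma(X)=\Big(\frac5{27}-\frac2{r^2}\Big)dm^2 .$$

**Replacing the singular fibers.** Remove neighborhoods of the $3m$ singular fibers. These neighborhoods are negative semidefinite, so by Novikov additivity the remaining bundle has signature at least $\sigma(X)$. Its base has Euler characteristic $-m^2$.

By Lemma 5.1, each boundary component can be filled with an $F$-bundle over $\Sigma_{cd}^1$. The base of this filling retracts to a wedge of $2cd$ circles. So its total space satisfies
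$$|\sigma|\le b_2\le 1+2cd\,b_1(F)=O(d^2).$$
Here and below the implied constants are absolute. The $3m$ fillings together change the signature by $O(md^2)=O(dm^2/r)$.

Let $X'$ be the resulting closed surface bundle. Then
$$\sigma(X')\ge\Big(\frac5{27}-O(1/r)\Big)dm^2$$
and
$$\chi(X')=\frac{2d}3\big(m^2+3m(2cd-1)\big)=\Big(\frac23+O(1/r)\Big)dm^2 .$$
Thus $\sigma(X')/\chi(X')\ge\frac5{18}-O(1/r)$. Taking $r$ large proves Theorem B. ∎

## References

[A] M. F. Atiyah, *The signature of fibre-bundles*, in Global Analysis (Papers in Honor of K. Kodaira), 1969, 73–84.

[BK] R. İ. Baykur, M. Korkmaz, *Geography of surface bundles over surfaces*, arXiv:2302.06702.

[BKM] R. İ. Baykur, M. Korkmaz, N. Monden, *Sections of surface bundles and Lefschetz fibrations*, Trans. Amer. Math. Soc. 365 (2013).

[BSS] R. İ. Baykur, A. I. Stipsicz, Z. Szabó, *Small Lefschetz fibrations on the BMY line*, arXiv:2610.02261.

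[BD] J. Bryan, R. Donagi, *Surface bundles over surfaces of small genus*, Geom. Topol. 6 (2002), 59–67.

[BIW] M. Burger, A. Iozzi, A. Wienhard, *Surface group representations with maximal Toledo invariant*, Ann. of Math. 172 (2010), 517–566.

[CR] F. Catanese, S. Rollenske, *Double Kodaira fibrations*, J. Reine Angew. Math. 628 (2009), 205–233.

[C] M. Culler, *Using surfaces to solve equations in free groups*, Topology 20 (1981), 133–145.

[EKKOS] H. Endo, M. Korkmaz, D. Kotschick, B. Ozbagci, A. Stipsicz, *Commutators, Lefschetz fibrations and the signatures of surface bundles*, Topology 41 (2002), 961–977.

[F] G. Forni, *On the Lyapunov exponents of the Kontsevich–Zorich cocycle*, Handbook of Dynamical Systems 1B, 2006.

[Ha] U. Hamenstädt, *Signature of surface bundles and bounded cohomology*, arXiv:2011.05792.

[HM] J. Harris, D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. 67 (1982).

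[HS] F. Herrlich, G. Schmithüsen, *An extraordinary origami curve*, Math. Nachr. 281 (2008), 219–237.

[H1] F. Hirzebruch, *The signature of ramified coverings*, in Global Analysis (Papers in Honor of K. Kodaira), 1969, 253–265.

[H2] F. Hirzebruch, *Chern numbers of algebraic surfaces: an example*, Math. Ann. 266 (1984), 351–356.

[Kod] K. Kodaira, *A certain type of irregular algebraic surfaces*, J. Analyse Math. 19 (1967), 207–215.

[Kor] M. Korkmaz, *Low-dimensional homology groups of mapping class groups: a survey*, Turkish J. Math. 26 (2002), 101–114.

[Lee] J. A. Lee, *Surface bundles over surfaces with a fixed signature*, arXiv:1511.06602.

[Lin] Y. Lin, *Chern slope of Kodaira fibrations*, arXiv:2612.14898.

[Me] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973), 239–264.

[Mo] N. Monden, *Signatures of surface bundles and stable commutator lengths of Dehn twists*, arXiv:1804.01798.

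[T] W. P. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976), 467–468.
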